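# Random walks on decorated Galton–Watson trees: first moments, exact fluctuations and the scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archer determined the volume growth and the random walk exponents of decorated Galton–Watson trees up to non-optimal powers of the logarithm. We strengthen her theorems in three ways. First, the estimates for the volume, the return probability and the range hold, in all regimes, with only a first moment on the diameters of the decorations. Second, in the tree-like regime we find the optimal logarithmic exponent for the volume, and laws of the iterated logarithm for the volume and the return probability. Third, we prove the scaling limit she conjectured for the graph and the walk, including the boundary cases and the phase in which the limiting diffusion is trapped at branch points. This rests on a necessary and sufficient condition for decorated distances to be uniformly proportional to tree distances.

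## 1. Model and results

### 1.1 The model

Fix $\alpha\in(1,2)$ and put $\beta=\alpha-1$ and $\kappa=\alpha/\beta$. Let $\xi$ be an offspring variable with mean one and $\mathbf P(\xi=k)\sim c_\xi k^{-1-\alpha}$. Define $\hat\xi$ by $\mathbf P(\hat\xi=k)=k\mathbf P(\xi=k)$.

For each $k\ge0$, the *block* $G_k$ is a random finite connected graph with a metric $d$ and $k+1$ distinct marked vertices: an entrance $o$ and $k$ exits. To decorate a plane tree, give each vertex $u$ with $k$ children an independent copy $G(u)$ of $G_k$, with entrance $o(u)$. Then identify its $i$th exit with the entrance of the $i$th child.

The metric $d$ extends by adding lengths across gluing points. The effective resistance $R$ adds in the same way. The letter $\delta$ stands for either $d$ or $R$.

A *bush* is a decorated $\xi$-Galton–Watson tree. A *unit* is a copy of $G_{\hat\xi}$, called a spine block, with one uniformly chosen exit left free and independent bushes glued at the other exits. Glue i.i.d. units $0,1,2,\dots$ in a row, and join a root $\rho$ to the first entrance by an edge of length one. The result $\mathcal G$ is the decorated Kesten tree of [1].

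We use the following notation.

- $\mu$ is the degree measure, and $B_\delta(r)$ is the closed ball around $\rho$.
- $\mathcal H_n$ consists of the root edge and the units $j<n$.
- $X$ is simple random walk from $\rho$, with quenched law $P_\rho$ and $X_t=X_{\lfloor t\rfloor}$. The law $\mathbf P$ covers both graph and walk.
- $p_t(x,y)=P_x(X_t=y)/\mu(y)$, $q(t)=p_{2\lfloor t\rfloor}(\rho,\rho)$, and $\tau(r)$ is the exit time of $B_d(r)$.
- $D_k$ is the $\delta$-diameter of $G_k$, and $Y_k$ is the $\delta$-distance from its entrance to a uniform exit. Its *mass* $V_k$ is twice its number of edges.
- $D,V$ denote these variables for $k=\xi$, and $\hat D,\hat Y,\hat V$ denote them for $k=\hat\xi$.

Statements not involving the walk hold, with the same proofs, for other measures on the blocks.

### 1.2 Previous results

Archer [1, Assumption 1.1] takes $\gamma_d,\gamma_R\in(0,1]$ (her $1/d$ and $1/R$) and $v\ge1$. She assumes that $Y_k\ge (k+1)^{\gamma_\delta}$ and $V_k\ge (k+1)^v$ each hold with probability bounded below. She also assumes, for both metrics and uniformly in $k$, that
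$$\mathbf P(D_k\ge\lambda(k+1)^{\gamma_\delta})\le C\lambda^{-(\alpha+\epsilon)/\beta},\qquad \mathbf P(V_k\ge\lambda(k+1)^v)\le C\lambda^{-(\alpha+\epsilon)/v}.\tag{A}$$
The diameters thus need more than $\kappa>2$ moments. Her Theorems 1.3–1.5 give the volume and walk exponents, with almost sure bounds up to powers of the logarithm. To my knowledge these remain the best results for the general model on the infinite tree.

For $\gamma_d<\beta$ she conjectured convergence to a stable tree, with a measure on its leaves or its branch points, and convergence of the walk to the corresponding diffusion. The following is known in this direction.

- Sénizergues, Stefánsson and Stufler [18] found the limit of finite decorated trees with converging blocks when $\gamma_d>\beta$. They expected a stable tree for $\gamma_d<\beta$ and left $\gamma_d=\beta$ open.
- Stufler [19] proved Brownian tree limits. For block-weighted planar maps, stable tree limits are due to Fleurat and Salvy [14] and Stufler [20]. The latter includes the boundary case $\gamma_d=\beta$ for that model. These limits are compact and carry the uniform measure.
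- Convergence of the walk is known for finite undecorated stable trees [4], and in the Brownian regime for decorated trees arising from percolation [2].

For undecorated trees, Croydon and Kumagai [7] showed that logarithmic fluctuations occur. General criteria for the presence of fluctuations are given in [12].

### 1.3 The exponents under first moments

For $\gamma,\theta>0$, consider two conditions on nonnegative variables $(Z_k)$.

- **U$(\gamma,\theta)$:** $\sup_k\mathbf E[(Z_k/(k+1)^\gamma)^p]<\infty$. Here $p=1$ if $\gamma\le\theta$, and $p$ is some number in $(\theta/\gamma,1]$ otherwise.
- **L$(\gamma,\theta)$:** either $\gamma<\theta$, or $\liminf_k\mathbf P(Z_k\ge ck^\gamma)>0$ for some $c>0$.

Our hypotheses, for arbitrary $\gamma_\delta>0$ and $v\ge1$, are:

- **(H$\delta$)** $(D_k)$ satisfies U$(\gamma_\delta,\beta)$ and $(Y_k)$ satisfies L$(\gamma_\delta,\beta)$.
- **(HV)** $(V_k)$ satisfies U$(v,\alpha)$ and L$(v,\alpha)$.

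Let $\phi_{\gamma,\theta}(x)$ equal $x$, $x\log(ex)$ or $x^{\gamma/\theta}$ according as $\gamma<\theta$, $\gamma=\theta$ or $\gamma>\theta$. For real $n\ge1$ put
$$b_n=n^{1/\beta},\qquad N_n=nb_n=n^\kappa,\qquad a_n=\phi_{\gamma_\delta,\beta}(n),\qquad m_n=\phi_{v,\alpha}(N_n).$$
Write $d_n$ and $r_n$ for $a_n$ when $\delta=d$ and $\delta=R$, and set $t_n=r_nm_n$. For exit times we also use the condition

- **(E)** $\sup_nN_n\mathbf P(D>d_n)<\infty$, where $D$ is the $d$-diameter.

Write $Z_n\approx y_n$ if $\mathbf P(Z_n/y_n\notin[\lambda^{-1},\lambda])\le C\lambda^{-c}$ for all $n,\lambda\ge1$.

**Theorem 1.** *The walk is almost surely recurrent. Assume* (HV).

1. *Under* (H$d$), $\mu(B_d(d_n))\approx m_n$.
2. *Under* (H$R$), $q(t_n)\approx1/m_n$ *and* $\mu(\{X_s:s\le t_n\})\approx m_n$.
3. *Under* (H$d$), (H$R$) *and* (E), *we have* $\tau(d_n)\approx t_n$, $E_\rho\tau(d_n)\approx t_n$ *and* $\max_{s\le t_n}d(\rho,X_s)\approx d_n$.

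*Each relation also holds almost surely for all large $n$, up to a fixed power of $\log n$.*

The fractal dimension, spectral dimension and displacement exponent are therefore
$$\frac{\alpha\vee v}{\beta\vee\gamma_d},\qquad d_s=\frac{2(\alpha\vee v)}{(\alpha\vee v)+(\beta\vee\gamma_R)},\qquad\frac{\beta\vee\gamma_d}{(\alpha\vee v)+(\beta\vee\gamma_R)}.$$
Archer's assumptions imply ours (Section 7), so Theorem 1 contains her Theorems 1.3–1.5. The moment threshold $1\wedge(\beta/\gamma_d)$ in (H$d$) cannot be lowered.

### 1.4 Exact fluctuations

Put $\chi=(\alpha\vee v)/\beta$ and $h(n)=m_n(\log\log n)^{1-\chi}$. Let $\vartheta=1/\beta$ if $v\le\alpha$, and $\vartheta=v/\beta$ if $v>\alpha$.

**Theorem 2.** *Assume* (HV).

1. *If* (H$d$) *holds with $\gamma_d<\beta$, then almost surely*
$$0<\liminf_{n\to\infty}\frac{\mu(B_d(n))}{h(n)}<\infty,\qquad \limsup_{n\to\infty}\frac{\log(\mu(B_d(n))/m_n)}{\log\log n}=\vartheta .$$
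2. *If* (H$R$) *holds with $\gamma_R<\beta$, then $\mathbf E\,q(t_n)\asymp1/m_n$, and almost surely*
$$0<\limsup_{n\to\infty}h(n)\,q(nh(n))<\infty.$$

For $v\ne\alpha$, the last statement says that the upper envelope of $q(t)$ has exact order $t^{-d_s/2}(\log\log t)^{d_s-1}$. The annealed upper bound in [1, Theorem 1.6] is only for a small fractional moment of $q$. For $v<\alpha$, the function $h$ is the large-scale analogue of Duquesne's packing gauge for stable trees [10].

### 1.5 The scaling limit

For $Z\ge0$ write $\|Z\|_x=\mathbf E\min(1,Z/x)$. We use the following conditions.

- **(S$\delta$)** The function $x\mapsto\mathbf E[\hat Y\wedge x]$ is slowly varying, and $N_n\mathbf P(D>\bar a_n)\to0$, where $\bar a_n$ solves $\|\hat Y\|_{\bar a_n}=1/n$.
- **(SV)** One of the following holds.
  - (i) $\mathbf E[V\wedge x]$ is slowly varying. Then $\bar m_n$ solves $\|V\|_{\bar m_n}=1/N_n$.
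  - (ii) $v>\alpha$, $(V_k)$ satisfies U$(v,\alpha)$, and $k^{-v}V_k\Rightarrow\omega$ with $\mathbf P(\omega>0)>0$. Then $\bar m_n=b_n^v$.

For $\delta=R$ write $\bar r_n=\bar a_n$ and $\bar t_n=\bar r_n\bar m_n$. Archer's assumptions alone give (S$\delta$) when $\gamma_\delta\le\beta$, and (SV)(i) when $v\le\alpha$ (Section 7).

We now define the limit. Let $\mathcal L$ be the centred stable process with Lévy measure $c_\xi x^{-1-\alpha}dx$ on $(0,\infty)$, and let $H$ be its height process [11]. Let $\mathcal F_x$ be the real tree coded by $H$ until $\mathcal L$ hits $-x$.

- In case (i), $\mathcal F_x$ carries the image of Lebesgue measure.
- In case (ii), it carries the image of $\sum_t(\Delta\mathcal L_t)^v\omega_t\,\mathrm{Dirac}_t$, plus an atom $x^v\omega$ at its root. All marks are independent copies of $\omega$.

For each atom $(s,x)$ of a Poisson process of intensity $ds\,c_\xi x^{-\alpha}dx$, graft an independent $\mathcal F_x$ on $[0,\infty)$ at $s$. This gives the infinite stable tree $\mathcal T$ (compare [9]), rooted at $0$, with a measure $\nu$.

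Let $\mathcal X$ be the diffusion started at $0$ with Dirichlet form $\int|\nabla f|^2\,d(\text{length})$ on $L^2(\nu)$, and let $\mathfrak p_t$ be its heat kernel. In case (ii), $\nu$ is carried by the branch points, so $\mathcal X$ spends almost all its time there.

**Theorem 3.**

1. *Condition* (S$\delta$) *holds if and only if there are constants $x_n$ such that*
$$\max_{u:\,G(u)\subset\mathcal H_n}\ \max_{y\in G(u)}\left|\frac{\delta(\rho,y)}{x_n}-\frac{|u|}n\right|\to0\quad\text{in probability}.\tag{1}$$
*Here $|u|$ is the generation of $u$. In that case $x_n\sim\bar a_n$.*
2. *Under* (S$\delta$) *and* (SV),
$$(\mathcal G,\delta/\bar a_n,\mu/\bar m_n,\rho)\Rightarrow(\mathcal T,d_{\mathcal T},\nu,0)$$
*in the Gromov–Hausdorff-vague topology.*
3. *Under* (S$R$) *and* (SV), *the spaces in part 2 can be coupled and embedded in a common metric space so that the following holds almost surely. The quenched law of $(X_{t\bar t_n})_{t\ge0}$ converges weakly to that of $\mathcal X$. Moreover, for $t>0$ and $k=\lfloor t\bar t_n/2\rfloor$,*
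$$\tfrac12\bar m_n\big(p_{2k}(\rho,\rho)+p_{2k+1}(\rho,\rho)\big)\to\mathfrak p_t(0,0).$$
*If* (S$d$) *also holds, with normalisation $\bar d_n$, then $(d(\rho,X_{t\bar t_n})/\bar d_n)_{t}\Rightarrow(d_{\mathcal T}(0,\mathcal X_t))_t$.*
4. *Under* (S$\delta$) *and* (SV), *take a bush conditioned to have $N$ blocks and rescale it as in part 2, with $n=N^{1/\kappa}$. It converges in the Gromov–Hausdorff–Prokhorov (GHP) sense to the tree coded by a normalised excursion of $(\mathcal L,H)$, with measure defined as above but with no root atom.*

For example, let $G_k$ be the complete graph on $k+1$ vertices, a case treated only heuristically in [1, §7.7]. All three theorems apply, with $v=2$ and $\omega=1$. Thus $d_s=4/(\alpha+1)$, and the limiting speed measure gives each branch point the square of its width.

We do not prove a scaling limit for the walk when $\gamma_R>\beta$, and we do not determine the exact lower envelope of $q$.

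## 2. Basic estimates

Constants $c,C$ do not depend on $n$ or $\lambda$. Each of $a_n,m_n,t_n$ is a *scale*, meaning that $x_1=1$ and $\lambda x_n\le x_{\lambda n}\le\lambda^Cx_n$ for $\lambda\ge1$. The functional $\|\cdot\|_x$ is subadditive, and $\mathbf P(Z\ge x)\le\|Z\|_x$.

Let $z_n$ be the entrance of unit $\lceil n\rceil$. Then $\delta(\rho,z_n)=1+S_{\lceil n\rceil}$, where $S$ is a random walk with step law $\hat Y$. Let $Q_j$ be the total mass of unit $j$. Then $M_n=2+\sum_{j<n}Q_j$ is twice the number of edges of $\mathcal H_n$.

The classical height and progeny asymptotics (see [1, §2.3]) give
$$\mathbf P(\text{a bush has a block in generation}\ge n)\le C/b_n,\qquad\mathbf P(\text{a bush has at least }N_n\text{ blocks})\ge c/b_n.\tag{2}$$

In a bush $\mathcal B$, the route from the root to $o(u)$ crosses $|u|$ blocks. Call the lengths of these *crossings* $y_1(u),y_2(u),\dots$, and let $\mathcal B_u$ be the bush rooted at $u$. Induction on $i$ gives the many-to-one formula
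$$\mathbf E\sum_{|u|=i}F(y_1(u),\dots,y_i(u))\,\Phi(\mathcal B_u)=\mathbf EF(\hat Y_1,\dots,\hat Y_i)\;\mathbf E\Phi(\mathcal B),\tag{3}$$
where $F,\Phi\ge0$ and the $\hat Y_j$ are i.i.d. copies of $\hat Y$.

Finally, for $y>0$, $A\ge1$ and $0\le f\le1$,
$$\mathbf E\min(1,y\hat\xi)\le Cy^\beta,\qquad n\,\mathbf Ef(G_{\hat\xi})\le CA^{-\beta}+AN_n\,\mathbf Ef(G_\xi).\tag{4}$$
The second bound follows by splitting according to whether $\hat\xi>Ab_n$.

**Lemma 4.** *Let $\mathbf P(K=k)\sim c\,k^{-1-\theta}$, let $Z=Z_K$ be the corresponding mixture, and put $\phi=\phi_{\gamma,\theta}$.*

- (a) *Under* U$(\gamma,\theta)$, $\|Z\|_{\phi(n)}\le C/n$.
- (b) *Under* L$(\gamma,\theta)$, *if $\mathbf P(Z>0)>0$, then $\|Z\|_{\phi(n)}\ge c/n$. A sum of $i$ independent copies of $Z$ is then at most $\phi(n)$ with probability at most $e^{1-ci/n}$.*

*Proof.* (a) We have $\mathbf E[Z_k\wedge x]\le\min(x,Cx^{1-p}(k+1)^{\gamma p})$. Sum over $k$, splitting at $k=x^{1/\gamma}$. For $x\ge1$, this bounds $\mathbf E[Z\wedge x]$ by $C$, $C\log(ex)$ or $Cx^{1-\theta/\gamma}$ in the three cases. Take $x=\phi(n)$.

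(b) If $\gamma\ge\theta$, then $\mathbf P(Z>y)\ge cy^{-\theta/\gamma}$ for $y\ge1$, and integration gives the matching lower bounds on $\mathbf E[Z\wedge x]$. If $\gamma<\theta$, the lower bound $c$ is immediate. For the last claim, use $\mathbf Ee^{-Z/x}\le1-\frac12\|Z\|_x$ and Markov's inequality. ∎

Under (HV) we obtain $\|V\|_{m_n}\le C/N_n$. Cutting a bush at generation $n$ and using (2) and (3) gives
$$\|\text{mass of a bush}\|_{m_n}\le C/b_n+\lceil n\rceil\|V\|_{m_n}\le C/b_n.\tag{5}$$
Therefore, by (4),
$$\|Q_0\|_{m_n}\le\|\hat V\|_{m_n}+\mathbf E\min(1,C\hat\xi/b_n)\le C/n.\tag{6}$$

The next lemma explains why first moments suffice. For a lower bound on the volume we need only a positive fraction of the mass to be near the root, so we need not control whole bushes.

**Lemma 5.** *Assume* (H$\delta$) *and* (HV). *There are $A,c>0$ such that the following hold for all $n\ge1$.*

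- (a) *Among $\lceil b_n\rceil$ independent bushes, the blocks lying within $\delta$-distance $Aa_n$ of their roots have total mass at least $cm_n$, with probability at least $c$.*
- (b) *Call a unit $n$-good if its blocks lying within $\delta$-distance $Aa_n$ of its entrance have total mass at least $cm_n$. A unit is $n$-good with probability at least $c/n$.*

*Proof.* Bounded $n$ is handled by adjusting constants, so let $n$ be large. Write $\gamma=\gamma_\delta$. By Markov's inequality we can choose $A_0$ so that
$$V'_k=V_k\mathbf 1\{D_k\le A_0(k+1)^\gamma\}$$
satisfies the hypotheses of Lemma 4(b), with parameters $(v,\alpha)$.

List the blocks of an infinite sequence of bushes in depth-first order. They are i.i.d. By (2), the first $\lceil b_n\rceil$ bushes contain the first $\lceil N_n\rceil$ blocks with probability at least some $4c_1>0$. We choose $\epsilon\le1/2$, then $L$, then $A_1$, so that each of the following events has probability at most $c_1$.

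1. The sum of $V'$ over the first $\lceil N_n\rceil$ blocks is less than $2\epsilon m_n$. Use Lemma 4(b).
2. One of these blocks has more than $Lb_n$ exits, or one of the first $\lceil b_n\rceil$ bushes has a block in generation at least $Ln$. Use a union bound and (2).
3. In these bushes, the sum of $V\wedge m_n$ over blocks $G(u)$ with $|u|<Ln$ and $\delta(\text{root},o(u))>A_1a_n$ exceeds $\epsilon m_n$. By (3), this sum has mean at most $CLm_n\mathbf P(S_{\lceil Ln\rceil}>A_1a_n)$. Use Lemma 4(a).

So with probability at least $c_1$, mass at least $\epsilon m_n$ is carried by blocks whose entrance is within $A_1a_n$ of the root and whose diameter is at most $A_0(Lb_n+1)^\gamma$. Since $b_n^\gamma\le a_n$, this proves (a).

For (b), the spine block has between $2b_n$ and $3b_n$ exits with probability at least $c/n$. Given this, its diameter is at most $Ca_n$ with probability at least $1/2$. Now apply (a) to its bushes. ∎

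When we do need all branches at once, we count the crossings of each dyadic size along them. For a bush, let $\Lambda(i,\ell)$ be the maximum of $\delta(o(u),y)$ over all $y\in G(w)$ with $|w|<i$, and all ancestors $u\preceq w$ with $|w|-|u|\le\ell$.

**Lemma 6.** *Let $(x_n)_{n\ge2}$ be positive, with $x_n/n$ nondecreasing and $\|\hat Y\|_{x_n}\le C/n$. Suppose that $\epsilon(n)=N_n\mathbf P(D>x_n)$ is bounded. Then there are a constant $C_0$ and a bounded function $\epsilon'$ such that, for all integers $i\ge1$,*
$$\mathbf P(\Lambda(i,2n)>C_0x_n)\le i\,\epsilon'(n)/N_n .$$
*If $\epsilon(n)\to0$, then $\epsilon'(n)\to0$.*

*Proof.* Put $x=x_n$ and $\ell=\lfloor2n\rfloor$. For $j\ge1$, say that a crossing has *class $j$* if its length lies in $(2^{-j}x,2^{1-j}x]$. Let $\pi_j$ be the probability that $\hat Y$ has class $j$.

Call $w$ *$0$-bad* if $G(w)$ has diameter greater than $x$. For $j\ge1$, call $w$ *$j$-bad* if both of the following hold:

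- $G(w)$ has diameter greater than $2^{-j}x$;
- more than $2\ell\pi_j+\kappa j$ of the last $\ell\wedge|w|$ crossings before $o(w)$ have class $j$.

A binomial$(\ell,\pi_j)$ variable $Z$ satisfies $\mathbf Ee^Z\le e^{2\ell\pi_j}$. So by (3), the probability that some $w$ with $|w|<i$ is bad is at most
$$i\sum_{j\ge0}e^{-\kappa j}\,\mathbf P(D>2^{-j}x_n)\le\frac i{N_n}\sum_{j\ge0}(2/e)^{\kappa j}\epsilon(2^{-j}n).$$
Here we used $2^{-j}x_n\ge x_{2^{-j}n}$, and we set $\epsilon(s)=2^\kappa$ for $s<2$. Define $\epsilon'(n)$ as the last sum. It has the stated properties by dominated convergence.

Suppose that no such $w$ is bad, and take a descending route of at most $\ell$ crossings. Its last crossing of class $j$ lies in a block of diameter greater than $2^{-j}x$, and that block is not $j$-bad. Hence the route has at most $1+2\ell\pi_j+\kappa j$ crossings of class $j$. Adding the diameter of the final block,
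$$\Lambda(i,2n)\le x+\sum_{j\ge1}2^{1-j}x\,(1+2\ell\pi_j+\kappa j)\le x\,(3+4\kappa+4\ell\|\hat Y\|_x)\le C_0x.\qquad∎$$

Assume (H$d$) and (E). Lemma 6 with $i=\lceil n\rceil$, together with (2), shows that a bush has $d$-radius greater than $C_0d_n$ with probability at most $C/b_n$. By (4), and Lemma 4(a) applied to $\hat D$,
$$\mathbf P\big(\text{a unit has $d$-radius greater than }(C_0+1)d_n\big)\le C/n.\tag{7}$$
Radii are measured from the entrance.

## 3. Proof of Theorem 1

The vertex $z_n$ separates $\rho$ from infinity, and $R(\rho,z_n)\to\infty$ almost surely. Hence the walk is recurrent.

**Network inequalities.** These are standard in the resistance method; compare [17]. Let $T_x$ be the hitting time of $x$, let $\sigma_n=T_{z_n}$, and put $g(t)=\sum_{s\le t}p_s(\rho,\rho)$. Then
$$g(t)\le r+\frac{t+1}{\mu(B_R(r))},\tag{8}$$
$$P_\rho(\sigma_n\le t)\le\frac{g(t)}{R(\rho,z_n)},\qquad P_\rho(\sigma_n<T_x)\le\frac{R(\rho,x)}{R(\rho,z_n)},\qquad E_\rho\sigma_n\le R(\rho,z_n)M_n,\tag{9}$$
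$$\frac{P_\rho(\sigma_n>t)^2}{M_n}\le q(t)\le\frac{g(2t)}t.\tag{10}$$

To see these, note that $\mu(\rho)=1$, so the mean number of visits to $\rho$ before $T_x$ is $R(\rho,x)$. Thus $g(t)\le R(\rho,x)+\sum_{s\le t}p_s(\rho,x)$. Averaging over $x\in B_R(r)$ with weights $\mu(x)$ gives (8).

Each visit to $\rho$ starts an excursion that hits $z_n$ with probability $1/R(\rho,z_n)$. A union bound gives the first two parts of (9). The third follows from the commute time identity in $\mathcal H_n$.

In (10), the lower bound is Cauchy–Schwarz on $\mathcal H_n\setminus\{z_n\}$. The upper bound holds because $q$ is nonincreasing.

**Geometry.** Call a family of events indexed by $n,\lambda\ge1$ *likely* if each fails with probability at most $C\lambda^{-c}$. Only large $\lambda$ matters, and $\lambda$ may be replaced by a fixed power of itself. Under (H$\delta$) and (HV), the following are likely:
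$$\delta(\rho,z_n)\le a_{\lambda n},\qquad\delta(\rho,z_{\lambda n})>a_n,\qquad M_n\le m_{\lambda n},\qquad\mu(B_\delta(a_{\lambda n}))\ge m_n.\tag{11}$$
The first three follow from Lemma 4 and (6). For the fourth, one of the first $\lceil\lambda^2n\rceil$ units is $\lambda n$-good except with probability $e^{-c\lambda}$. It is therefore likely that mass $cm_{\lambda n}\ge m_n$ lies within distance $a_{\lambda^3n}+Aa_{\lambda n}\le a_{\lambda^4n}$ of $\rho$.

Under (H$d$) and (E), the bounds (7) and (11) show in the same way that the following is likely:
$$\mathcal H_n\subset B_d(d_{\lambda n}).\tag{12}$$

**A reduction.** Let $F\ge1$ be a random nondecreasing function, and let $x,y$ be scales. Suppose that, for some fixed $j$, both $F(x_n)\le\lambda^jy_n$ and $F(x_{\lambda^jn})\ge\lambda^{-j}y_n$ are likely. Then $F(x_n)\approx y_n$. Indeed, for the lower bound apply the second estimate at $n/\lambda^j$ if $n\ge\lambda^j$, and use $F\ge1$ otherwise.

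The almost sure logarithmic bounds then follow from Borel–Cantelli along $n=2^i$ and monotonicity. It remains to check the two estimates for each quantity. We use (11) and (12) also with $n$ replaced by $\lambda^jn$.

**Volume.** It is likely that $\mu(B_d(d_n))\le M_{\lambda n}\le m_{\lambda^2n}$. The lower bound is in (11).

**Return probability.** By (8), (9) and (11), it is likely that
$$g(2t_n)\le4r_{\lambda n},\qquad P_\rho(\sigma_{\lambda^3n}\le t_n)\le\frac{4r_{\lambda n}}{r_{\lambda^2n}}\le\frac4\lambda,\qquad E_\rho\sigma_n\le t_{\lambda n}.\tag{13}$$
Then (10) gives $1/(4m_{\lambda^4n})\le q(t_n)\le4\lambda^C/m_n$. Apply the reduction to $F=1/q$.

**Range.** By (13), the events $\sigma_{\lambda^3n}>t_n$ and $\sigma_n\le t_{\lambda^2n}$ are likely. The first bounds the mass of the range at time $t_n$ by $M_{\lambda^3n}$.

On a likely event, (9) shows that each vertex of $B_R(r_{\lambda n})$ is visited by time $\sigma_{\lambda^3n}$ with probability at least $1-1/\lambda$. By Markov's inequality, it is likely that the range at time $t_{\lambda^5n}$ has mass at least $m_n/2$.

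**Exit times.** By (11) and (12), it is likely that $\tau(d_n)\le\sigma_{\lambda n}$ and $\tau(d_{\lambda^4n})\ge\sigma_{\lambda^3n}$ for every path of the walk. With (13), this gives both estimates for $\tau$, for $E_\rho\tau$ and for the maximal displacement. ∎

## 4. Proof of Theorem 2

Here $\gamma_\delta<\beta$. Thus $a_n=n$, and $\delta(\rho,z_n)/n\to\mathbf E\hat Y\in(0,\infty)$ almost surely. Put $L=L(n)=\log\log n$. The function $h$ is regularly varying, and $h(n)\asymp L\,m_{n/L}$.

**Lower envelope of the volume.** Let $s=n/(KL)$ with $K$ a large constant. By Lemma 5, the number of $s$-good units among the first $n$ is binomial with mean at least $16L$. It is less than $8L$ with probability at most $e^{-2L}=(\log n)^{-2}$. Borel–Cantelli along $n=2^i$ and monotonicity give, almost surely,
$$\mu(B_\delta(n))\ge ch(n)\quad\text{for all large }n.\tag{14}$$

In the other direction, use (6) to choose $K'$ with $\mathbf P(\sum_{j<s}Q_j\le K'm_s)\ge e^{-1/4}$ for all $s\ge1$. Covering $n$ indices by $\lceil L\rceil$ groups of size $\lceil n/L\rceil$ gives
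$$\mathbf P\Big(\sum_{j<n}Q_j\le K'\lceil L\rceil m_{n/L}\Big)\ge e^{-\lceil L\rceil/4}\ge(\log n)^{-1/2}.$$
Take $n_i=\lceil e^{i^2}\rceil$. The sums of $Q_j$ over $[n_{i-1},n_i)$ are independent, so infinitely many of them are at most $Ch(n_i)$. By (6) and Borel–Cantelli, eventually $M_{n_{i-1}}\le m_{i^2n_{i-1}}\le h(n_i)$. Hence, almost surely,
$$M_n\le Ch(n)\quad\text{for infinitely many }n.\tag{15}$$
Since $\mu(B_d(cn))\le M_n$ eventually, (14) and (15) prove the first claim of part 1.

**Upper envelope of the volume.** Let $Q_j^{(n)}$ be the mass of spine block $j$, plus the mass of those blocks of its bushes whose entrance is within distance $n$ of the root of their bush. Eventually,
$$\mu(B_d(n))\le2+\sum_{j<Cn}Q_j^{(n)}.$$
By (3) and Lemma 4(b), a bush has on average $\sum_i\mathbf P(S_i\le n)\le Cn$ such blocks.

Condition U$(v,\alpha)$ implies U$(v,\beta)$, so $\|\hat V\|_x\le Cx^{-\beta/v}$. With (3) and (4), this gives
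$$n\|Q_0^{(n)}\|_x\le Cnx^{-\beta/v}+C(N_n\|V\|_x)^\beta .$$
Take $x=m_n(\log n)^{\vartheta+\epsilon}$ with $0<\epsilon<1$. In each of the cases $v<\alpha$, $v=\alpha$ and $v>\alpha$, we have
$$x\ge c\,b_n^v(\log n)^{v/\beta+\epsilon},\qquad N_n\|V\|_x\le C(\log n)^{-1/\beta-\epsilon}.$$
For $v=\alpha$, the first inequality uses $1+1/\beta=\alpha/\beta$. Hence $n\|Q_0^{(n)}\|_x\le C(\log n)^{-1-\epsilon\beta/v}$. Borel–Cantelli along $n=2^i$ shows that the limsup in part 1 is at most $\vartheta$.

For the reverse bound put $k_j=(j\log j)^{1/\beta}$. Spine block $j$ has between $k_j$ and $2k_j$ exits with probability at least $c/(j\log j)$. Condition on this event. The diameter of the block is at most $j$ with probability tending to one, since $k_j^{\gamma_d}=o(j)$.

- If $v>\alpha$, the block has mass at least $ck_j^v=cm_j(\log j)^\vartheta$ with probability bounded below.
- If $v\le\alpha$, its bushes contain $c(\log j)^{1/\beta}$ independent groups of $\lceil b_j\rceil$ bushes. By Lemma 5(a) and the law of large numbers, with probability tending to one they carry mass at least $cm_j(\log j)^\vartheta$ within distance $Aj$ of their roots.

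The units are independent and $\sum1/(j\log j)=\infty$. Hence $\mu(B_d(Cj))\ge cm_j(\log j)^\vartheta$ infinitely often. This proves part 1.

**Return probability.** Now take $\delta=R$. By (8) and (14), eventually $g(2nh(n))\le Cn$. So $q(nh(n))\le C/h(n)$ by (10).

Take a large $n$ satisfying (15), and put $s=\epsilon n$ with $\epsilon$ a small constant. By (9), $P_\rho(\sigma_n\le sh(s))\le Cs/n\le1/2$. Then (10) gives $q(sh(s))\ge1/(4M_n)\ge c/h(s)$. This proves the almost sure statement of part 2.

Finally, let $J$ be the index of the first $n$-good unit. Wald's identity gives
$$\mathbf ER(\rho,z_J)\le1+\mathbf E[J+1]\,\mathbf E\hat Y\le Cn.$$
Applying (8) with $r=R(\rho,z_J)+An$ yields $\mathbf Eg(2t_n)\le Cn$, and so $\mathbf Eq(t_n)\le C/m_n$. The matching lower bound follows from Theorem 1. ∎

## 5. A uniform law of large numbers

We use the classical criterion for relative stability [13, §VII.7]. Let $\Sigma_n$ be a sum of $n$ i.i.d. copies of a nonzero variable $Z\ge0$. Then $\Sigma_n/x_n\to1$ in probability for some constants $x_n$ if and only if $\mathbf E[Z\wedge x]$ is slowly varying. In that case:

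- one may define $x_n$ by $\|Z\|_{x_n}=1/n$;
- $\Sigma_{\lfloor tn\rfloor}/x_n\to t$ in probability, locally uniformly in $t$;
- $n\mathbf P(Z>\epsilon x_n)\to0$ for every $\epsilon>0$.

Call a vertex $u$ of the underlying tree of a bush *$\epsilon$-deviant* if some $y\in G(u)$ satisfies
$$\big|\delta(\text{root},y)/\bar a_n-|u|/n\big|>\epsilon.$$

**Proposition 7.** *Under* (S$\delta$), *for each $\epsilon>0$, a bush contains an $\epsilon$-deviant vertex with probability $o(1/b_n)$.*

*Proof.* Fix $L$ large and $\eta$ small, and put $\ell=\lfloor\eta n\rfloor$. By (2), the bush has a block in generation at least $Ln$ with probability at most $CL^{-1/\beta}/b_n$.

Call $u$ an *anchor* if $|u|<Ln$, $|u|$ is a multiple of $\ell$, and $u$ has a descendant $\ell$ generations later. By (2) and (3), the expected number of anchors with $|\delta(\text{root},o(u))/\bar a_n-|u|/n|>\eta$ is at most
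$$\frac C{b_\ell}\sum_{i<Ln/\ell}\mathbf P\big(|S_{i\ell}/\bar a_n-i\ell/n|>\eta\big)=o(1/b_n),$$
because the number of terms is bounded.

The ratio $\bar a_n/n=\mathbf E[\hat Y\wedge\bar a_n]$ is nondecreasing. Lemma 6, applied at scale $\ell$, therefore gives
$$\Lambda(\lceil Ln\rceil,2\ell)\le C_0\bar a_\ell\le C_0\eta\,\bar a_n$$
except with probability $o(1/b_n)$.

Outside these exceptional events, every vertex is at most $2\ell$ generations below an anchor or the root. So no vertex is $(3+C_0)\eta$-deviant. Choose $\eta$ with $(3+C_0)\eta<\epsilon$, and let $n\to\infty$ and then $L\to\infty$. ∎

**Proof of Theorem 3(1).** Assume (S$\delta$) and fix $L$. By (4), the number of bushes in $\mathcal H_{Ln}$, divided by $b_n$, is tight. So with probability tending to one, none of them has an $\epsilon$-deviant vertex.

Along the spine, $\max_{j\le Ln}|S_j/\bar a_n-j/n|\to0$ in probability. For $\epsilon\le1$ we have $\epsilon\bar a_n\ge\bar a_{\epsilon n}$, so $N_n\mathbf P(D>\epsilon\bar a_n)\to0$. By (4), also $n\mathbf P(\hat D>\epsilon\bar a_n)\to0$, so the diameters of the spine blocks are negligible. This proves (1) with $x_n=\bar a_n$, even with $\mathcal H_{Ln}$ in place of $\mathcal H_n$.

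Conversely, assume (1). Taking $y=z_n$ gives $S_n/x_n\to1$. So $\mathbf E[\hat Y\wedge x]$ is slowly varying and $x_n\sim\bar a_n$. Comparing $y$ with $o(u)$ in (1) shows that, with probability tending to one, all blocks of $\mathcal H_n$ have diameter at most $\bar a_n$.

List the bush blocks of $\mathcal H_n$ in depth-first order, as the first $\zeta$ terms of an i.i.d. sequence. Let $J$ be the first index in that sequence with diameter greater than $\bar a_n$. The event $\{\zeta\wedge J\ge i\}$ is independent of the $i$th block, so
$$\mathbf P(J\le\zeta)=\mathbf P(D>\bar a_n)\,\mathbf E[\zeta\wedge J]\ge N_n\mathbf P(D>\bar a_n)\,\mathbf P(N_n\le\zeta<J).$$
The left side tends to zero. With probability bounded below, $\mathcal H_n$ has at least $b_n$ bushes, so $\mathbf P(\zeta\ge N_n)\ge c$ by (2). Hence $N_n\mathbf P(D>\bar a_n)\to0$. ∎

**From heights to distances.** Let $y\in G(u)$ and $y'\in G(u')$, and let $w$ be the last common ancestor of $u$ and $u'$. Additivity gives
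$$|\delta(y,y')-\delta(\rho,y)-\delta(\rho,y')+2\delta(\rho,o(w))|\le2\max_{z\in G(w)}\delta(o(w),z).\tag{16}$$
Suppose all errors in (1) are at most $\epsilon$. Then the right side is at most $4\epsilon\bar a_n$. So the correspondence matching $u$ with the points of $G(u)$ has distortion at most $8\epsilon$, where $\delta$ is divided by $\bar a_n$ and tree distances by $n$.

## 6. Proof of Theorem 3(2)–(4)

We use two published results.

**(I) Coding** ([11, Theorem 2.3.2, Corollary 2.5.1] and [8, Theorem 3.1]). List the vertices of a sequence of $\xi$-Galton–Watson trees in depth-first order. Let $W$ be the walk whose steps are their offspring numbers minus one, and let $\mathsf H$ record their generations. Then
$$\big(W_{\lfloor N_nt\rfloor}/b_n,\ \mathsf H_{\lfloor N_nt\rfloor}/n\big)_{t}\Rightarrow(\mathcal L,H)$$
in the Skorokhod topology, and $H$ is continuous. For one tree conditioned to have $N=N_n$ vertices, the same holds on $[0,1]$, with the normalised excursion as limit.

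**(II) Resistance forms** ([5, Theorem 1.2]). Consider rooted resistance metric spaces with compact closed balls, regular resistance forms and Radon measures of full support. Suppose they converge Gromov–Hausdorff-vaguely to a space of the same kind, and that
$$\lim_{r\to\infty}\liminf_nR_n(\rho_n,B(\rho_n,r)^c)=\infty.\tag{17}$$
Then they can be embedded in a common space so that the associated processes, started at the roots, converge in law.

A real tree with compact closed balls and a Radon measure of full support belongs to this class. Its process is continuous and has a jointly continuous heat kernel [3, 15, 16].

### Part 2

By Section 5, we may replace $\mathcal H_{Ln}$ by its underlying tree, with distances divided by $n$ and with the mass of $G(u)$, divided by $\bar m_n$, placed at $u$. We show that this converges in the GHP sense to the part $\mathcal T_L$ of $\mathcal T$ built on $[0,L]$. In both cases of (SV) we have $\|V\|_{\bar m_n}\le C/N_n$, so (5) holds with $\bar m_n$.

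*The limit.* The atoms $(s,x)$ with $s\le L$ satisfy $\sum x<\infty$. So their forests can be coded together by $H$ on a finite interval. In case (ii), $\mathbf E\omega^p<\infty$ by Fatou's lemma. Therefore $\mathbf E\min(1,x^v\omega)$ is integrable against both $x^{-1-\alpha}dx$ and $x^{-\alpha}dx$.

It follows that $\mathcal T_L$ is compact, has finite mass, and is the limit as $\eta\to0$ of the tree that keeps only the atoms with $x>\eta$. The measure $\nu$ has full support, because the grafting points are dense on the spine and, in case (ii), the jump times with $\omega_t>0$ are dense.

*One forest.* In the depth-first list of blocks, put the mass of the $i$th block, divided by $\bar m_n$, at time $i/N_n$. In case (i), these measures converge locally to Lebesgue measure by relative stability.

In case (ii), the blocks with more than $\eta b_n$ exits correspond to the finitely many jumps of $\mathcal L$ larger than $\eta$ on a bounded interval. Given the tree their masses are independent, so they converge to $(\Delta\mathcal L_t)^v\omega_t$ jointly with (I). The total mass $Z$ of the other blocks among the first $AN_n$ satisfies
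$$\|Z\|_{\bar m_n}\le CAN_nb_n^{-vp}\sum_{k\le\eta b_n}(k+1)^{vp-1-\alpha}\le CA\eta^{vp-\alpha}\tag{18}$$
for large $n$. This vanishes as $\eta\to0$.

The time needed to explore $(x+o(1))b_n$ trees, divided by $N_n$, converges jointly with (I) to the hitting time of $-x$. This is not a jump time of $\mathcal L$. Uniform convergence of coding functions, together with weak convergence of the measures on the time axis, implies GHP convergence. So these trees, joined at a common root, converge to $\mathcal F_x$ without its root atom.

*The spine.* Consider the pairs $(j/n,k/b_n)$, where $j<Ln$ and spine block $j$ has $k>\eta b_n$ exits. They converge to the Poisson process of intensity $ds\,c_\xi x^{-\alpha}dx$ on $[0,L]\times(\eta,\infty)$. Their forests converge independently, as just shown.

In case (ii), the masses of these spine blocks converge to the root atoms $x^v\omega$. In case (i) they vanish, because $N_n\mathbf P(V>\epsilon\bar m_n)\to0$ and (4) give $n\mathbf P(\hat V>\epsilon\bar m_n)\to0$.

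The other spine blocks have on average at most $CL\eta^{2-\alpha}b_n$ exits in total. By (2) and (5), the rescaled height and mass of their bushes tend to zero in probability as $\eta\to0$, uniformly in large $n$. Their own total mass $Z$ satisfies
$$\|Z\|_{\bar m_n}\le CLn\cdot\eta b_n\|V\|_{\bar m_n}\le CL\eta.$$
Letting $\eta\to0$ proves GHP convergence to $\mathcal T_L$, jointly for all integers $L$.

Finally, $\delta(\rho,z_{Ln})/\bar a_n\to L$. So for $r<L$, the ball $B_\delta(r\bar a_n)$ lies in $\mathcal H_{Ln}\setminus\{z_{Ln}\}$ with probability tending to one. Part 2 follows.

### Part 3

Apply Skorokhod's representation theorem to the rescaled spaces together with the variables
$$\max_{y\in\mathcal H_{Ln}}R(\rho,y)/\bar r_n\quad\text{and}\quad R(\rho,z_{Ln})/\bar r_n,\qquad L\in\mathbb N.$$
These converge to the radius of $\mathcal T_L$ and to $L$. If $r$ exceeds that radius, then eventually $z_{Ln}$ separates $\rho$ from the complement of $B_R(r\bar r_n)$. So the liminf in (17) is at least $L$, and (17) holds.

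Now (II) gives convergence of the walk with exponential holding times of mean one, sped up by $\bar t_n$. The law of large numbers for the holding times transfers this to $X$. The statement for $d$ follows because, by Section 5, the two rescaled distances from $\rho$ are uniformly close on each $\mathcal H_{Ln}$.

For the heat kernel we use the equicontinuity method of [6]. Put $u=\frac12(p_{2k}(\rho,\cdot)+p_{2k+1}(\rho,\cdot))$. Let $\varsigma$ be the spectral measure of the walk at $\rho$, and let $\mathcal E$ be the Dirichlet energy. Then
$$u(\rho)=\int s^{2k}\,\frac{1+s}2\,\varsigma(ds),\qquad\mathcal E(u)=\int(1-s)s^{4k}\Big(\frac{1+s}2\Big)^2\varsigma(ds)\le\frac{u(\rho)}k,$$
since $(1-s^2)s^{2k}\le1/k$ on $[-1,1]$. We also have $|u(x)-u(\rho)|^2\le R(\rho,x)\mathcal E(u)$. So for large $n$, the function $U_n=\bar m_nu$ satisfies
$$|U_n(x)-U_n(\rho)|^2\le(3\epsilon/t)\,U_n(\rho)\qquad\text{for }x\in B_R(\epsilon\bar r_n).\tag{19}$$

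Suppose the sphere of radius $\epsilon$ in $\mathcal T$ is $\nu$-null, which excludes only countably many $\epsilon$. By convergence of the walk and of the measure, the $\mu$-average of $U_n$ over $B_R(\epsilon\bar r_n)$ converges to the $\nu$-average of $\mathfrak p_t(0,\cdot)$ over the ball of radius $\epsilon$. By (19), $U_n(\rho)$ is therefore bounded. Letting $\epsilon\to0$, and using (19) and the continuity of $\mathfrak p_t$, gives $U_n(\rho)\to\mathfrak p_t(0,0)$.

### Part 4

We transfer the estimates to the conditioned bush by absolute continuity and reflection, a standard device for conditioned trees. The local limit theorem gives $\sup_x\mathbf P(W_N=x)\le CN^{-1/\alpha}$ and, for large $N$, $\mathbf P(W_N=-1)\ge cN^{-1/\alpha}$. By Kemperman's formula, $k$ trees have $N$ vertices in total with probability $\frac kN\mathbf P(W_N=-k)$.

*Distances.* Let $j=\lfloor3N/4\rfloor$. These facts show that the conditioned law of the first $j$ blocks has density at most $C(W_j+1)$ with respect to the unconditioned law. Whether a vertex is deviant depends only on the blocks up to it in depth-first order.

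By Proposition 7, the conditioned probability that one of the first $j$ vertices is $\epsilon$-deviant is therefore at most
$$CAb_n\cdot o(1/b_n)+\mathbf P(W_j\ge Ab_n\mid N\text{ blocks}).$$
By (I), this vanishes as $N\to\infty$ and then $A\to\infty$.

Reversing the order of the exits of every block does not affect (S$\delta$). So the same bound holds for the mirror-image depth-first order. The two ranks of a vertex $u$ sum to at most $N+|u|+1$, and the height is $o(N)$ in probability. Thus, with probability tending to one, every vertex is among the first $j$ in one of the two orders, and no vertex is $\epsilon$-deviant. By (16), we may pass to the underlying tree.

*Masses.* By the cycle lemma, the block sequence is a cyclic shift of an i.i.d. sequence conditioned on $W_N=-1$. Each half of that sequence has bounded density with respect to the i.i.d. law. So the uniform law of large numbers for masses in case (i), and the bound (18) in case (ii), hold for it. Both survive cyclic shifts.

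The argument for one forest, with the conditioned version of (I), now completes the proof. ∎

## 7. Comparison of hypotheses

**Archer's assumptions imply ours.** They clearly give (H$d$), (H$R$) and (HV). For the remaining conditions, let $K$ be as in Lemma 4. Suppose that $\mathbf P(Z_k\ge\lambda(k+1)^\gamma)\le C\lambda^{-s}$ with $s\gamma>\theta$. Summing over $k$ gives $\mathbf P(Z_K>x)\le Cx^{-\theta/\gamma}$. We apply this to (A).

- If $\gamma_\delta\ge\beta$, then $\mathbf P(D>x)\le Cx^{-\alpha/\gamma_\delta}$. For $\delta=d$ this gives (E).
- If $\gamma_\delta<\beta$, increase $\gamma_\delta$ to just below $\beta$ in the upper bound. This gives $\mathbf P(D>x)=o(x^{-\kappa})$. Also $\mathbf E\hat Y<\infty$. Hence (S$\delta$) holds, and so does (E) when $\delta=d$.
- If $\gamma_\delta=\beta$, then $\mathbf P(\hat Y>x)\le C/x$ and $\mathbf E[\hat Y\wedge x]\asymp\log x$. So the latter is slowly varying and $\bar a_n\asymp n\log n$. With the first item, this gives (S$\delta$).
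- If $v<\alpha$, then $\mathbf EV<\infty$. If $v=\alpha$, then $\mathbf P(V>x)\le C/x$ and $\mathbf E[V\wedge x]\asymp\log x$. In both cases (SV)(i) holds.

**The moment threshold in (H$d$) is sharp.** Start from a model satisfying (H$d$) and (HV). Multiply the metric $d$ of each block by an independent Pareto variable of index $p_0<1\wedge(\beta/\gamma_d)$. The normalised diameters still have bounded moments of every order below $p_0$.

However, the largest spine crossing now gives $d(\rho,z_n)\ge n^{1/p_0-o(1)}$ almost surely, while $M_n\le n^{\chi+o(1)}$ by (6). The volume exponent is then at most $p_0\chi$, which is strictly smaller than the value in Theorem 1.
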